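\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\LL}{\mathbb{L}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Characteristic polynomials, finiteness of matrix semigroups over group rings, and additive cellular automata on groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dennunzio, Formenti, Grinberg and Margara proved that, over a commutative ring $\LL$ of positive characteristic, the characteristic polynomial of a matrix determines whether it has finitely many powers. We extend this to finitely generated semigroups of $n\times n$-matrices over a group ring $\LL[G]$, where $G$ has a residually poly-$\Z$ subgroup of finite index $r$. Polycyclic, free, surface and braid groups are examples. Finiteness is determined by the characteristic polynomials, taken in the finite quotients of $G$, of the products of at most $nr$ generators (Theorem~\ref{thm.main}). For $r=1$ this length is optimal.

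In the original commutative setting, we find the optimal bounds relating the indices, periods and numbers of powers of two matrices with the same characteristic polynomial (Theorem~\ref{thm.sharp}). We also show that the extension to all residually finite groups is false, already for one $1\times1$-matrix and a metabelian linear group (Theorem~\ref{thm.counter}).

As an application, equicontinuity and sensitivity are decidable for finitely generated semigroups of additive cellular automata on the above groups, provided that the word problem is solvable. On the group of the counterexample they are undecidable.
\end{abstract}

\tableofcontents

\section{On matrices that generate finite semigroups}

\subsection{The main theorem}

Rings are associative and unital, and $n,k$ are positive integers. An element of a ring is \emph{torsion} if it has only finitely many distinct powers. In positive characteristic, this means that it is a root of a monic polynomial in $\Z[t]$. Likewise, in positive characteristic, finitely many elements generate a finite semigroup if and only if they generate a finite subring.

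\begin{definition}
Let $\LL$ be a commutative ring, $G$ a group and $A\in\LL[G]^{n\times n}$. For a finite quotient $Q$ of $G$, the image $A_Q\in\LL[Q]^{n\times n}$ of $A$ acts on $\LL[Q]^n$, a free $\LL$-module of rank $n|Q|$. Let $\chi_{A,Q}\in\LL[t]$ be the characteristic polynomial of this action. We write $\chi_A$ for the family $(\chi_{A,Q})_Q$. For trivial $G$ it is the usual characteristic polynomial.
\end{definition}

\begin{definition}
A group is \emph{poly-$\Z$} if it has a finite subnormal series with infinite cyclic factors. A group is \emph{residually poly-$\Z$} if each nontrivial element survives in some poly-$\Z$ quotient.
\end{definition}

Every virtually polycyclic group has a poly-$\Z$ subgroup of finite index. Finitely generated residually torsion-free nilpotent groups are residually poly-$\Z$. These include free groups, orientable surface groups, right-angled Artin groups and pure braid groups.

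Given matrices $A_1,\ldots,A_k$ and a word $w=i_1\cdots i_j$ over $\{1,\ldots,k\}$, we put $|w|=j$ and $A_w=A_{i_j}\cdots A_{i_1}$. A nonempty word is \emph{primitive} if it is not a power of a shorter word. Here is our main result.

\begin{theorem}\label{thm.main}
Let $\LL$ be a commutative ring of positive characteristic. Let $G$ be a group with a residually poly-$\Z$ subgroup of finite index $r$. Let $A_1,\ldots,A_k$ and $B_1,\ldots,B_k$ be $n\times n$-matrices over $\LL[G]$ such that
\[
\chi_{A_w}=\chi_{B_w}\qquad\text{for every primitive word $w$ with }|w|\le nr.
\]
Then $A_1,\ldots,A_k$ generate a finite semigroup if and only if $B_1,\ldots,B_k$ do.
\end{theorem}

The case $G=1$, $k=1$ is the main theorem of Dennunzio, Formenti, Grinberg and Margara \cite[Theorem 1.2 and Corollary 1.5]{DFGM19}. We shall deduce Theorem~\ref{thm.main} from a criterion for finiteness.

\begin{theorem}\label{thm.crit}
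Let $\LL$, $G$, $r$ and $A_1,\ldots,A_k$ be as in Theorem~\ref{thm.main}. The following assertions are equivalent.
\begin{itemize}
\item \emph{Assertion $\mathcal U$:} The semigroup generated by $A_1,\ldots,A_k$ is finite.
\item \emph{Assertion $\mathcal V$:} The matrix $A_w$ is torsion for every word $w$ with $|w|\le nr$.
\item \emph{Assertion $\mathcal W$:} There is a monic $f\in\Z[t]$ such that $\chi_{A_w,Q}$ divides a power of $f$ in $\LL[t]$, for every primitive word $w$ with $|w|\le nr$ and every finite quotient $Q$ of $G$.
\end{itemize}
\end{theorem}

For $G=1$, the implication $\mathcal V\Longrightarrow\mathcal U$ is not new. It is a form of the Shestakov--L'vov conjecture on algebras with a polynomial identity, settled by Ufnarovskii, Chekanu and Belov (see \cite{Bel88,BBL97}). It sharpens the solution of the Burnside problem for matrix semigroups \cite{MZ75}. The rings $\LL[G]$ above usually satisfy no polynomial identity. The closest result we know for them is due to Lichtman \cite{Lic82}: periodic subgroups of $\GL_n(D)$ are locally finite when $D$ is the division ring of fractions of the group algebra of a torsion-free polycyclic-by-finite group. His theorem allows denominators, but it requires every element of the subgroup to be torsion.

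\begin{example}
\textbf{(a)} Let $G$ be free on $x,y$. The matrix
\[
A=\begin{pmatrix}yx&-y\\ xyx&-xy\end{pmatrix}\in\F_p[G]^{2\times2}
\]
satisfies $A^2=0$, while its trace $yx-xy$ is not torsion. Thus the integrality of the coefficients of $\det(tI-A)$, on which \cite{DFGM19} is based, has no literal analogue here.

\textbf{(b)} Let $G$ be the infinite dihedral group, so that we may take $r=2$. Let $\LL=\F_2$ and $n=1$. Take for $A_1,A_2$ two generating involutions, and let $B_1=B_2=1$. Then $\chi_{A_i,Q}=(t-1)^{|Q|}=\chi_{B_i,Q}$ for all $i$ and $Q$, but $A_1,A_2$ generate an infinite group. So the factor $r$ cannot be omitted.
\end{example}

In the setting of \cite{DFGM19}, we can replace ``finite if and only if finite'' by exact bounds. A torsion matrix $A$ has an \emph{index} $s\ge0$ and a \emph{period} $\pi\ge1$, defined by the property that $A^{a+b}=A^a$ (with $b\ge 1$) holds exactly when $a\ge s$ and $\pi\mid b$. It then has $s+\pi$ distinct powers $A^0,A^1,\ldots$. For $n\ge2$ and $m=\prod_p p^{e_p}\ge2$, put
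\[
\kappa(n,m)=\prod_{p\mid m}p^{\,e_p-1+\lceil\log_p n\rceil}.
\]

\begin{theorem}\label{thm.sharp}
Let $n,m\ge2$ and $\kappa=\kappa(n,m)$.

\textbf{(a)} Let $A,B$ be $n\times n$-matrices over a commutative ring of characteristic $m$, with $\chi_A=\chi_B$. If $B$ has index $s$ and period $\pi$, then $A$ has index at most $ns$ and period dividing $\kappa\pi$. In particular,
\[
\left|\{A^0,A^1,A^2,\ldots\}\right|\le\kappa\cdot\left|\{B^0,B^1,B^2,\ldots\}\right|.
\]

\textbf{(b)} For all $s\ge0$ and $\pi\ge1$, there are such matrices, over a finite ring, for which $A$ has index exactly $ns$ and period exactly $\kappa\pi$. For $s=0$ the displayed inequality is then an equality.
\end{theorem}

Since $\chi_A$ is defined through finite quotients, the natural generality for Theorem~\ref{thm.main} would be the class of all residually finite groups. In that generality it is false.

\begin{theorem}\label{thm.counter}
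Let $p\ne\ell$ be primes and let $G=(\Z/\ell)\wr\Z^2$. There is an element $a\in\F_p[G]$ that is not torsion although $\chi_a=\chi_0$. Moreover, no algorithm decides whether a given element of $\F_p[G]$ is torsion.
\end{theorem}

This group is finitely generated and metabelian. It embeds in $\GL_2(\F_\ell(x,y))$, so it is residually finite and has solvable word problem. We do not determine the exact class of groups for which Theorem~\ref{thm.main} holds. In particular, we do not know whether its case $k=1$ holds for $\mathrm{SL}_3(\Z)$.

\subsection{Ingredient 1: Two facts about rings}

Both of the following lemmas are classical.

\begin{lemma}\label{lem.power}
Let $\LL$ be a commutative ring, $B\in\LL^{d\times d}$ and $f\in\LL[t]$. If $f(B)=0$, then $\chi_B$ divides $f^d$.
\end{lemma}

\begin{proof}
Write $f(t)-f(y)=(t-y)g(t,y)$. Substituting $y=B$ gives $f(t)I=(tI-B)g(t,B)$. Now take determinants.
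\end{proof}

\begin{lemma}\label{lem.nilp-ideal}
A finitely generated ring $R$ with a nilpotent ideal $I$ of finite index is finite.
\end{lemma}

\begin{proof}
Let $J$ be any ideal of finite index. Choose a set $T$ of coset representatives, and let $\bar y\in T$ denote the representative of $y$. Let $J_0\subseteq J$ be the ideal generated by the elements $y-\bar y$, where $y$ runs over $1$, the generators of $R$, and the differences and products of two elements of $T$. The image of $T$ in $R/J_0$ is a subring containing the generators. Hence $|R/J_0|\le|T|$, and $J=J_0$. So $J/J^2$ is a finitely generated bimodule over the finite ring $R/J$, and $J^2$ has finite index too. Apply this to $J=I,I^2,I^4,\ldots$.
\end{proof}

\subsection{Ingredient 2: Group algebras of poly-$\Z$ groups}

Let $\F$ be a field and $P$ a poly-$\Z$ group. Then $\F[P]$ is an iterated skew Laurent polynomial ring. It is therefore a left and right Noetherian domain, with a two-sided division ring of fractions \cite[Chapters 1 and 2]{MR}. The \emph{rank} of a right $\F[P]$-module is its dimension after tensoring with this division ring.

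Subgroups and finite direct products of poly-$\Z$ groups are poly-$\Z$. Hence each finite subset of a residually poly-$\Z$ group maps injectively into some poly-$\Z$ quotient.

If $G_0$ has index $r$ in $G$, then $\LL[G]^n$ is a free right $\LL[G_0]$-module of rank $nr$. Left multiplication gives an injective $\LL$-algebra homomorphism
\begin{equation}\label{eq.iota}
\iota:\LL[G]^{n\times n}\to\LL[G_0]^{nr\times nr}.
\end{equation}

\begin{lemma}\label{lem.degree}
Let $\F$ be a field, $G$ a residually poly-$\Z$ group and $A\in\F[G]^{n\times n}$. Then $G$ has a poly-$\Z$ quotient $P$ with the following property. If the image $A'\in\F[P]^{n\times n}$ of $A$ is algebraic over $\F$, then so is $A$, and $A,A'$ have the same minimal polynomial, of degree at most $n$.
\end{lemma}

\begin{proof}
Choose $P$ so that the union of the supports of the entries of $A^0,\ldots,A^n$ injects into it. A polynomial of degree at most $n$ then annihilates $A$ if and only if it annihilates $A'$. It remains to bound the degree $d$ of the minimal polynomial of $A'$.

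Extending $\F$ does not change this polynomial, so we may write it as $(t-\alpha_1)\cdots(t-\alpha_d)$. Let $D$ be the division ring of fractions of $\F[P]$. Put $V_j=(A'-\alpha_1)\cdots(A'-\alpha_j)D^n$. These right $D$-subspaces decrease from $V_0=D^n$ to $V_d=0$. If $V_{j-1}=V_j$, then $\prod_{i\ne j}(A'-\alpha_i)=0$, contrary to minimality. Thus the chain is strict, and $d\le n$.
\end{proof}

We use Roseblade's theorem \cite{Ros73}: \emph{if $\F$ is a finite field and $P$ is a polycyclic group, then every simple $\F[P]$-module is finite.} It lets us detect nilpotence in finite quotients.

\begin{proposition}\label{prop.nil}
Let $\LL$ be a commutative ring, and let $G$ have a residually poly-$\Z$ subgroup $G_0$ of finite index $r$. Let $N\in\LL[G]^{n\times n}$. If $N_Q$ is nilpotent for every finite quotient $Q$ of $G$, then $N$ is nilpotent.
\end{proposition}

\begin{proof}
A normal subgroup $H_0$ of finite index in $G_0$ contains a normal subgroup $H$ of finite index in $G$. The image of $\iota(N)$ over $\LL[G_0/H_0]$ describes the action of $N$ on $\LL[G/H_0]^n$, which is a quotient of $\LL[G/H]^n$. So $\iota(N)$ inherits the hypothesis, and we may assume $G=G_0$.

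Suppose first that $\LL=\F$ is a finite field. Take $P$ and the image $N'$ of $N$ as in Lemma~\ref{lem.degree}. Put $\Lambda=\F[P][t,t^{-1}]$, the group algebra of the polycyclic group $P\times\Z$. Consider the right $\Lambda$-module
\[
Y=\Lambda^n/(I-tN')\Lambda^n.
\]
If $Y\ne0$, it has a simple quotient $S$, which is finite by Roseblade's theorem. Then $P$ acts on $S$ through a finite quotient $Q$. Hence $S$ is a quotient of the cokernel of $I-tN_Q$ over $\F[Q][t,t^{-1}]$. This cokernel is zero because $N_Q$ is nilpotent, a contradiction.

Thus $Y=0$, and $I-tN'$ has a right inverse over $\Lambda$. Over $\F[P]((t))$ it has the two-sided inverse $\sum_{j\ge0}t^jN'^j$. This series must therefore be a Laurent polynomial, so $N'$ is nilpotent. Lemma~\ref{lem.degree} yields $N^n=0$.

In general, replace $\LL$ by the subring generated by the coefficients occurring in $N$. Its quotients by maximal ideals are finite fields, and its Jacobson radical is nilpotent. By the first case, all coefficients of $N^n$ lie in this radical. Hence $N$ is nilpotent.
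\end{proof}

\subsection{Ingredient 3: Ufnarovskii's lexicographic trick}

A \emph{degree function} on a division ring $E$ is a map $\deg:E\to\Z\cup\{-\infty\}$ that takes the value $-\infty$ exactly at $0$ and satisfies
\[
\deg(ab)=\deg a+\deg b,\qquad \deg(a+b)\le\max(\deg a,\deg b).
\]
A set of matrices over $E$ is \emph{bounded} if the degrees of its entries are bounded above. This property is invariant under a change of basis.

\begin{proposition}\label{prop.bounded}
Let $E$ be a division ring with a degree function, and let $A_1,\ldots,A_k\in E^{n\times n}$. Assume that the set of powers of $A_w$ is bounded for each word $w$ with $|w|\le n$. Then the set of all products $A_w$ is bounded.
\end{proposition}

For commutative valued fields, Breuillard \cite{Bre} expresses the joint spectral radius through products of length $O(n\log n)$. Claim~3 below adapts the lexicographic argument behind Ufnarovskii's independence theorem \cite{Ufn85,BBL97}. Claim~1 and the choice of basis in Claim~2 are standard in max-plus algebra and in ultrametric analysis, respectively.

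\begin{proof}[Proof of Proposition~\ref{prop.bounded}]
Let $V$ be the right $E$-vector space $E^n$. A \emph{norm} is a map $\|\cdot\|:V\to\mathbb R\cup\{-\infty\}$, finite on nonzero vectors, such that
\[
\|va\|=\|v\|+\deg a,\qquad\|v+v'\|\le\max(\|v\|,\|v'\|).
\]
If one term of a sum has strictly larger norm than all the others, then the sum has that norm.

For a basis $e=(e_1,\ldots,e_n)$, write $A_ie_s=\sum_je_ja^{(i)}_{js}$ and put $M_{js}=\max_i\deg a^{(i)}_{js}$. In the complete digraph with loops on $\{1,\ldots,n\}$, give the arc $s\to j$ the weight $M_{js}$. Let $\lambda(e)$ be the largest mean weight of a simple cycle. Note that $\lambda(e)\in\frac1{n!}\Z\cup\{-\infty\}$.

\begin{quote}
\emph{Claim 1:} For each real $\theta\ge\lambda(e)$, there are reals $c_j$ such that the norm $\|\sum_je_ja_j\|=\max_j(c_j+\deg a_j)$ satisfies $\|A_iv\|\le\|v\|+\theta$ for all $i$ and $v$.
\end{quote}

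[\emph{Proof:} Subtract $\theta$ from every weight. Now no closed walk has positive weight. Let $c_s$ be the largest weight of a walk starting at $s$, the empty walk included. Then $c_j+M_{js}-\theta\le c_s$ for all $j,s$, as required.]

If $\lambda(e)\le0$ for some basis, then Claim~1 with $\theta=0$ proves the proposition. Suppose, for a contradiction, that $\lambda(e)>0$ for every basis. As these values lie in a discrete set, we can choose $e$ with $\lambda=\lambda(e)$ minimal. Fix the norm given by Claim~1 for $\theta=\lambda$.

Call a word $w$ \emph{tight} for a vector $v\ne0$ if $\|A_wv\|=\|v\|+|w|\lambda$. Prefixes of tight words are tight. Call an infinite word tight if all its finite prefixes are.

\begin{quote}
\emph{Claim 2:} Some nonzero vector has an infinite tight word.
\end{quote}

[\emph{Proof:} Suppose not. By K\H{o}nig's lemma, there is an $L\ge1$ such that no word of length $L$ is tight for any $e_s$. There are finitely many such words and basis vectors. So there is a real $\theta<\lambda$ with $\|A_we_s\|\le\|e_s\|+L\theta$ whenever $|w|=L$. The same inequality then holds for every $v\in V$ in place of $e_s$. Consequently the norm
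\[
\|v\|'=\max_{0\le|w|<L}\bigl(\|A_wv\|-|w|\theta\bigr)
\]
satisfies $\|v\|'\ge\|v\|$ and $\|A_iv\|'\le\|v\|'+\theta$.

Fix $\delta>0$ with $\theta+n\delta<\lambda$. On the coset $e_s+e_1E+\cdots+e_{s-1}E$, the norm $\|\cdot\|'$ is bounded below by $c_s$. Choose $e'_s$ in this coset with norm within $\delta$ of the infimum. For $y=\sum_{j\le s}e'_ja_j$ we get $\|e'_sa_s\|'\le\|y\|'+\delta$, and hence also $\|y-e'_sa_s\|'\le\|y\|'+\delta$. By descending induction,
\[
\|e'_ja_j\|'\le\|y\|'+n\delta\qquad\text{for all $j$ and all }y=\sum_je'_ja_j.
\]
Apply this to $y=A_ie'_s$. The weights $M'_{js}$ of the basis $e'$ satisfy
\[
\|e'_j\|'+M'_{js}\le\|e'_s\|'+\theta+n\delta.
\]
Summing around a cycle gives $\lambda(e')\le\theta+n\delta<\lambda$, contrary to the choice of $e$.]

Take $v$ as in Claim~2. Its infinite tight words form a nonempty closed set, so one of them, $W$, is lexicographically least. Write $W=w_jT_j$ with $|w_j|=j$, and put $v_j=A_{w_j}v$. Then $T_j$ is the least infinite tight word for $v_j$, since a smaller one would give a smaller one for $v$.

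\begin{quote}
\emph{Claim 3:} Two of the words $T_0,T_1,\ldots,T_n$ are equal.
\end{quote}

[\emph{Proof:} Suppose that they are distinct. Take a nontrivial relation $\sum_{j=0}^nv_ja_j=0$, and let $h=\max_j\|v_ja_j\|$. Among the indices attaining $h$, let $j_0$ have the least word $T_{j_0}$. This word is not tight for $v_j$ if $j$ is another index attaining $h$. So, for a sufficiently long prefix $u$ of $T_{j_0}$,
\[
\|A_uv_{j_0}a_{j_0}\|=h+|u|\lambda>\|A_uv_ja_j\|\qquad\text{for all }j\ne j_0.
\]
This contradicts $\sum_jA_uv_ja_j=0$.]

Thus $T_i=T_j$ for some $i<j\le n$, which means that $T_i=uuu\cdots$ with $|u|=j-i\le n$. Then $\|A_u^bv_i\|=\|v_i\|+b|u|\lambda$ for all $b\ge0$. Since $\lambda>0$, the powers of $A_u$ are unbounded. This is the desired contradiction.
\end{proof}

\subsection{Short products suffice}

We prove the implication $\mathcal V\Longrightarrow\mathcal U$ first for poly-$\Z$ groups, by induction on the group. Passing to a subgroup produces modules that need not be free, so we state the result for torsion-free modules. The main point is that their rank can be kept at most $n$.

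\begin{proposition}\label{prop.module}
Let $\F$ be a field of characteristic $p>0$ and $P$ a poly-$\Z$ group. Let $M$ be a finitely generated torsion-free right $\F[P]$-module of rank at most $n$. Let $A_1,\ldots,A_k$ be endomorphisms of $M$ such that $A_w$ is torsion whenever $|w|\le n$. Then the ring $R$ generated by $A_1,\ldots,A_k$ is finite.
\end{proposition}

\begin{proof}
We use induction on the length of a series of $P$ with infinite cyclic factors and, for fixed $P$, on $\rk M$. We may assume $M\ne0$.

\emph{Step 1: The trivial group.} Here the $A_i$ are matrices over a finitely generated subring $C$ of $\F$. By Noether normalization, $C$ is finite over a polynomial ring $\F_p[y_1,\ldots,y_d]$. Let $K\subseteq E$ be the fraction fields of this polynomial ring and of $C$. Extend the total degree from $K$ to an algebraic closure $\overline K$.

For each of the finitely many $K$-embeddings $\tau:E\to\overline K$, a positive multiple of $\deg\circ\tau$ is a degree function on $E$. By Proposition~\ref{prop.bounded}, the numbers $\deg\tau(c)$ are bounded above as $c$ runs over the entries of all $A_w$. The minimal polynomial of such a $c$ over $K$ has degree at most $[E:K]$, and its coefficients lie in $\F_p[y_1,\ldots,y_d]$. Its roots are the $\tau(c)$, so these coefficients have bounded degree. This leaves finitely many $c$. Hence $R$ is finite.

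\emph{Step 2: Descending to a subgroup.} Now write $P=H\rtimes\langle x\rangle$, where $x$ has infinite order and $H$ is poly-$\Z$ with a shorter series. Let $D$ be the division ring of fractions of $\F[P]=\bigoplus_{j\in\Z}\F[H]x^j$. The highest exponent of $x$ and the negative of the lowest exponent both extend to degree functions on $D$.

The $A_i$ act on the right $D$-vector space $V=M\otimes_{\F[P]}D$, which contains $M$ and has dimension at most $n$. Choose a basis of $V$ in which all elements of $M$ have coordinates in $\F[P]$. To obtain one, start with any basis and clear a common left denominator from the coordinates of the generators of $M$.

Apply Proposition~\ref{prop.bounded} to both degree functions. It shows that, for each $v\in M$, all coordinates of all elements of $Rv$ lie in $\bigoplus_{|j|\le J}\F[H]x^j$ for some $J$. Since $\F[H]$ is Noetherian, the right $\F[H]$-module generated by $Rv$ is finitely generated. Thus $M$ contains nonzero, $R$-stable, finitely generated $\F[H]$-submodules. Let $U$ be one of least rank over $\F[H]$.

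\emph{Step 3: The rank of $U$ is at most $n$.} In this step, ranks are taken over $\F[H]$. Every $Ux^j$ is an $R$-stable, finitely generated $\F[H]$-submodule of the same rank as $U$. Put $W_j=U+Ux+\cdots+Ux^j$. We claim that these sums are direct.

Otherwise $Ux^j\cap W_{j-1}\ne0$ for some $j\ge1$. Multiplying by powers of $x$, we see that the same holds for all larger $j$. By the minimality of $\rk U$, each of these intersections has the same rank as $Ux^j$. Therefore $\rk W_j=\rk W_{j-1}$ for all large $j$. But for $0\ne u\in U$, the elements $u,ux,\ldots,ux^j$ are linearly independent over $\F[H]$, because $M$ is torsion-free over $\F[P]$. So $\rk W_j\ge j+1$, a contradiction.

The sums are thus direct. Comparing coefficients of powers of $x$ now shows that elements of $U$ that are independent over $\F[H]$ remain independent over $\F[P]$. Hence $\rk U\le n$.

\emph{Step 4: Conclusion.} By induction on the group, $R$ acts on $U$ through a finite ring. The subspace $V'=UD$ is nonzero and $R$-stable. So $M/(M\cap V')$ is torsion-free of smaller rank than $M$ over $\F[P]$. By induction on the rank, $R$ acts on it through a finite ring as well.

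The elements of $R$ that annihilate both $U$ and $M/(M\cap V')$ therefore form an ideal $I$ of finite index. They map $M$ into $V'$ and annihilate $V'$, so $I^2=0$. Lemma~\ref{lem.nilp-ideal} shows that $R$ is finite.
\end{proof}

\subsection{Proof of Theorem~\ref{thm.main}}

We need one more classical result, the solution of the Kurosh problem in bounded degree by Jacobson, Kaplansky and Levitzki \cite[Chapter 6]{Her68}: \emph{a finitely generated algebra over a field is finite-dimensional if its elements are algebraic of bounded degree.}

\begin{proof}[Proof of Theorem~\ref{thm.crit}]
\emph{The implication $\mathcal U\Longrightarrow\mathcal W$.} A single monic $f\in\Z[t]$ annihilates all the finitely many matrices $A_w$. By Lemma~\ref{lem.power}, $\chi_{A_w,Q}$ divides $f^{n|Q|}$.

\emph{The implication $\mathcal W\Longrightarrow\mathcal V$.} Let $w$ be primitive with $|w|\le nr$. By the Cayley--Hamilton theorem, $f(A_w)_Q$ is nilpotent for every $Q$. By Proposition~\ref{prop.nil}, $f(A_w)$ is nilpotent. So $A_w$ is a root of a power of $f$, and is torsion. Every other nonempty word is a power of a shorter primitive word.

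\emph{The implication $\mathcal V\Longrightarrow\mathcal U$.} Using \eqref{eq.iota}, we may assume that $G$ is residually poly-$\Z$ and $r=1$. Let $R$ be the ring generated by the $A_i$.

Suppose first that $\LL=\F$ is a finitely generated field extension of $\F_p$. Its elements algebraic over $\F_p$ form a finite field $\F_0$. Let $A\in R$, and take $P$ and $A'$ as in Lemma~\ref{lem.degree}. Proposition~\ref{prop.module}, applied to $M=\F[P]^n$, shows that $A'$ is torsion. So the minimal polynomial of $A$ over $\F$ has degree at most $n$ and divides some $t^a(t^b-1)$ with $b\ge1$. Its coefficients therefore lie in $\F_0$. Thus every element of $R$ is algebraic over $\F_p$ of degree at most $n[\F_0:\F_p]$, and $R$ is finite.

In general, replace $\LL$ by the subring generated by the coefficients occurring in the $A_i$. This ring has finitely many minimal primes $\mathfrak p$, and their intersection is nilpotent. The fraction field of each $\LL/\mathfrak p$ is finitely generated of positive characteristic. By the first case, $R$ has finite image modulo each $\mathfrak p$. So $R$ has a nilpotent ideal of finite index, and Lemma~\ref{lem.nilp-ideal} applies.
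\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Assertion $\mathcal W$ depends only on the $\chi_{A_w}$ for primitive $w$ with $|w|\le nr$. It therefore holds for the $A_i$ if and only if it holds for the $B_i$. Now apply Theorem~\ref{thm.crit}.
\end{proof}

\subsection{The optimal bounds}

We first show that, for $r=1$, no primitive word can be left out of Theorem~\ref{thm.main} together with its cyclic shifts. In particular, the length $n$ is optimal as soon as $k\ge2$. The analogous fact for algebras with a polynomial identity is part of \cite{Bel88}.

\begin{proposition}
Assume that $\LL[G]$ contains an element $y$ that is not torsion. Let $u$ be a primitive word with $|u|\le n$. Then there are $n\times n$-matrices $A_i,B_i$ over $\LL[G]$ such that the $A_i$ generate an infinite semigroup, the $B_i$ generate a finite one, and $\chi_{A_w}=\chi_{B_w}$ whenever $w$ is not a power of a cyclic shift of $u$.
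\end{proposition}

\begin{proof}
Write $u=i_1\cdots i_l$, and let $e_1,\ldots,e_n$ be the standard basis. Put $A_{i_j}e_j=e_{j+1}$ for $j<l$ and $A_{i_l}e_l=e_1y$. Put $A_ie_j=0$ in all other cases. Define the $B_i$ in the same way with $1$ in place of $y$. The $B_i$ are matrices of partial maps of the basis, so they generate a finite semigroup. On the other hand, $A_ue_1=e_1y$, so $A_u$ is not torsion.

If the partial map of $B_w$ has a cycle, then some power of $w$ is a cyclic shift of a power of $u$. By the uniqueness of primitive roots of words, $w$ is then a power of a cyclic shift of $u$. For all other $w$, both $A_w$ and $B_w$ are strictly triangular after reordering the basis. Hence $\chi_{A_w,Q}=t^{n|Q|}=\chi_{B_w,Q}$.
\end{proof}

The constant $\kappa(n,m)$ comes from the following standard computation.

\begin{lemma}\label{lem.order}
For $n,m\ge2$, the element $1+z$ of $(\Z/m)[z]/(z^n)$ has multiplicative order $\kappa(n,m)$.
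\end{lemma}

\begin{proof}
We may assume $m=p^e$. Let $p^j$ be the largest power of $p$ below $n$, so that $\kappa(n,m)=p^{e+j}$. We have $(1+z)^c=1$ if and only if $p^e$ divides $\binom ci=\frac ci\binom{c-1}{i-1}$ for $1\le i<n$. This holds when $p^{e+j}\mid c$.

Conversely, assume that it holds. Let $v$ be the $p$-adic valuation of $c$, and put $h=\min(v,j)$. By Lucas's theorem, $\binom{c-1}{p^h-1}$ is prime to $p$. So $\binom c{p^h}$ has valuation exactly $v-h$. Thus $v-h\ge e\ge1$, which forces $h=j$ and $v\ge e+j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.sharp}]
Put $\K=\Z/m$ and $f=t^s(t^\pi-1)\in\K[t]$. For $a\ge0$ and $b\ge1$, we claim that
\begin{equation}\label{eq.div}
f^n\mid t^a(t^b-1)\quad\Longleftrightarrow\quad a\ge ns\ \text{ and }\ \kappa\pi\mid b.
\end{equation}
The implication $\Longleftarrow$ follows from Lemma~\ref{lem.order} with $z=t^\pi-1$. For $\Longrightarrow$, comparing lowest terms gives $a\ge ns$. Since $t$ is a unit modulo $z^n$, we also have $z^n\mid t^b-1$. Reducing modulo $z$ shows that $b=\pi c$ for an integer $c$. Finally, $\K[t]$ is free over $\K[z]$ with basis $1,t,\ldots,t^{\pi-1}$. So $z^n$ divides $(1+z)^c-1$ in $\K[z]$, and $\kappa\mid c$ by Lemma~\ref{lem.order}.

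\textbf{(a)} We have $f(B)=0$. By Lemma~\ref{lem.power} and the Cayley--Hamilton theorem, $f(A)^n=0$. Now \eqref{eq.div} gives the bounds on the index and period. The bound on the number of powers follows because $n\le\kappa$.

\textbf{(b)} Let $d=\deg f$, and consider the finite rings
\[
\LL_j=\K[x_1,\ldots,x_j]/(f(x_1),\ldots,f(x_j)).
\]
They have characteristic $m$, and $\LL_{j+1}$ is free over $\LL_j$ with basis $1,x_{j+1},\ldots,x_{j+1}^{d-1}$. Over $\LL_n$, let $B=\operatorname{diag}(x_1,\ldots,x_n)$. Let $A$ be obtained from $B$ by placing $1$ in each position $(i,i+1)$. Then $\chi_A=\chi_B$. The annihilator of $B$ in $\K[t]$ is $(f)$, so $B$ has index $s$ and period $\pi$. By \eqref{eq.div}, it suffices to show that the annihilator of $A$ is $(f^n)$.

The matrix $f(A)$ is strictly upper triangular. Its $(i,i+1)$-entry is $\Delta(x_i,x_{i+1})$, where $\Delta$ is the polynomial $(f(x)-f(y))/(x-y)$. Note that $\Delta$ is monic of degree $d-1$ in $y$.

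A polynomial $g\notin(f^n)$ can be written as $g=hf^j+h'f^{j+1}$ with $0\le j<n$, $h\ne0$ and $\deg h<d$. The $(1,j+1)$-entry of $g(A)$ is then
\[
h(x_1)\,\Delta(x_1,x_2)\cdots\Delta(x_j,x_{j+1}).
\]
Extracting successively the coefficients of $x_{j+1}^{d-1},\ldots,x_2^{d-1}$ leaves $h(x_1)\ne0$. Hence $g(A)\ne0$.
\end{proof}

\subsection{A residually finite counterexample}

We use the following theorem of Kari \cite{Kar94}. There is a finite set $T$ of tiles, each carrying a direction in $\{\pm(1,0),\pm(0,1)\}$, together with a translation-invariant local rule that declares a configuration $\xi\in T^{\Z^2}$ \emph{valid} or \emph{invalid} at each cell. Call a path $z_0,z_1,\ldots$ \emph{valid} if it follows the directions of the tiles and $\xi$ is valid at each of its cells. Kari's tiles have two properties:
\begin{enumerate}
\item[(i)] Some configuration is valid at every cell.
\item[(ii)] In any configuration, every infinite valid path covers arbitrarily large squares.
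\end{enumerate}
Barbieri, Kari and Salo \cite{BKS} used such paths to prove that the torsion problem for reversible automata walking on $\Z^2$ is undecidable. Grabowski \cite{Gra15} encoded machines in group algebras of lamplighter groups. Our proof combines these ideas.

\begin{proof}[Proof of Theorem~\ref{thm.counter}]
Let $W$ be a nonempty finite set of Wang tiles. On $T\times W$, take the directions from $T$. Declare a cell valid if its $T$-component is valid and its $W$-component matches its four neighbors. Property (ii) still holds. By (i), (ii) and compactness, an infinite valid path exists if and only if $W$ tiles the plane. Pulling everything back along a surjection $\{0,1\}^s\to T\times W$, we may assume that the tile set is $\{0,1\}^s$.

Let $b_z\in G$ generate the copy of $\Z/\ell$ at $z\in\Z^2$. Then
\[
\varepsilon_z=\ell^{-1}(1+b_z+\cdots+b_z^{\ell-1})
\]
is an idempotent of $\F_p[\langle b_z\rangle]$ different from $0$ and $1$. The group algebra of the base group is the tensor product of the $\F_p[\langle b_z\rangle]$. So the $\varepsilon_z$ generate a copy $\mathcal C$ of the algebra of locally constant functions $\{0,1\}^{\Z^2}\to\F_p$, in which they are the coordinate functions.

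Group the cells into $s\times1$ blocks, and view $\mathcal C$ as the algebra of locally constant functions of a tile configuration $\xi$. For $v=(v_1,v_2)$, let $u_v\in G$ be the translation by $(sv_1,v_2)$. Then $u_v\varphi u_v^{-1}=\varphi\circ\sigma^v$ for $\varphi\in\mathcal C$, where $(\sigma^v\xi)(z)=\xi(z+v)$.

For $j\ge1$, let $\varphi_{j,v}\in\mathcal C$ be the indicator function of the configurations that have a valid path $z_0=0,z_1,\ldots,z_{j-1}$ whose last tile points to the cell $v$. Put $a=\sum_v\varphi_{1,v}u_v$. Induction on $j$ gives
\begin{equation}\label{eq.walk}
a^j=\sum_v\varphi_{j,v}u_v.
\end{equation}

If $W$ does not tile the plane, then by compactness the valid paths have bounded length. So $a$ is nilpotent. If $W$ tiles the plane, then there is an infinite valid path starting at $0$, and by (ii) it visits infinitely many cells. By \eqref{eq.walk}, the supports of the powers of $a$ are not contained in a finite set. So $a$ is not torsion. Since $a$ is computable from $W$, and since it is undecidable whether $W$ tiles the plane \cite{Ber66}, this proves the undecidability statement.

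Finally, let $Q$ be a finite quotient of $G$, and put $q=|Q|$. All $u_{qv}$ have trivial image in $Q$. Hence coordinate functions that differ by a shift in $q\Z^2$ have the same image in $\F_p[Q]$. The map $\mathcal C\to\F_p[Q]$ therefore factors through restriction to the $q\Z^2$-periodic configurations.

In such a configuration, a valid path with $q^2+1$ cells visits two cells that are congruent modulo $q$. It then continues forever, staying valid and within bounded distance of a line. This contradicts (ii). Thus $a_Q^{q^2+1}=0$ by \eqref{eq.walk}, and $\chi_{a,Q}=t^q=\chi_{0,Q}$. Taking for $W$ a single tile that matches itself gives the required element $a$.
\end{proof}

\section{Dynamics of additive cellular automata on groups}

\subsection{Background}

Let $G$ be a finitely generated group and $S$ a finite abelian group. We give $S^G$ the product topology. An \emph{additive cellular automaton} (additive CA) is a map $F:S^G\to S^G$ of the form
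\[
F(c)(g)=\sum_{h\in G}\delta_h(c(gh)),
\]
where $\delta_h\in\End(S)$ is zero for all but finitely many $h$. The assignment $F\mapsto\sum_h\delta_hh$ identifies the ring of additive CA with $\End(S)[G]$. For $S=\F_p^n$ this ring is $\F_p[G]^{n\times n}$, and its elements are called \emph{linear} CA.

A set $\mathcal F$ of additive CA is \emph{sensitive} if there is a finite window in $G$ with the following property: arbitrarily close to each $c\in S^G$ there is a $c'$ such that $F(c)$ and $F(c')$ differ in the window for some $F\in\mathcal F$. A single CA is called equicontinuous or sensitive if its set of powers is. The familiar dichotomy for $G=\Z$ holds on every group.

\begin{proposition}\label{prop.dich}
A set $\mathcal F$ of additive CA is equicontinuous if it is finite, and sensitive if it is infinite.
\end{proposition}

\begin{proof}
The first statement is clear. Let $\mathcal F$ be infinite and let $\Omega\subseteq G$ be finite. Then some $F\in\mathcal F$ has $\delta_h\ne0$ for some $h\notin\Omega$. For any $c$, a suitable change of $c(h)$ changes $F(c)(1)$ and leaves $c|_\Omega$ unchanged.
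\end{proof}

A configuration is \emph{spatially periodic} if it factors through a finite quotient $Q$ of $G$. The configurations factoring through a given $Q$ form a finite $F$-invariant set. So each of them eventually enters a cycle of $F$, whose length we call its \emph{temporal period}. For linear CA, the action on this set is a faithful representation of $\F_p[Q]^{n\times n}$.

\subsection{From matrices to additive CA}

For one automaton on $G=\Z$, equicontinuity was shown to be decidable in \cite{DFGM19}; see \cite{DFGM21} for an efficient test. B\'eaur and Kari \cite{BK} proved decidability on $\Z^d$, even for nonabelian alphabets. Castronuovo, Dennunzio, Kari and Margara \cite{CDKM} compute the entropy in that setting. We now treat several automata at once, on groups that need not be abelian.

For a prime $p$ dividing $|S|$, let $F^{(p)}$ be the linear CA induced by $F$ on $(S/pS)^G$.

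\begin{theorem}\label{thm.ca}
Let $G$ have a residually poly-$\Z$ subgroup of finite index $r$, and let $S$ be generated by $n$ elements. For additive CA $F_1,\ldots,F_k$ on $S^G$, the following are equivalent.
\begin{enumerate}
\item The semigroup generated by $F_1,\ldots,F_k$ is equicontinuous, that is, not sensitive.
\item Every $F_w$ with $|w|\le nr$ is equicontinuous.
\item For every $F_w$ with $|w|\le nr$, the temporal periods of the spatially periodic configurations are bounded.
\item For every $F_w$ with $|w|\le nr$ and every prime $p$ dividing $|S|$, the powers $(F_w^{(p)})^j$ with $0\le j\le nr$ are linearly dependent over $\F_p$.
\end{enumerate}
In particular, these properties are decidable if $G$ has solvable word problem.
\end{theorem}

\begin{proof}
The implications $1\Longrightarrow2\Longrightarrow3$ follow from Proposition~\ref{prop.dich}.

\emph{The implication $3\Longrightarrow4$.} Let $F=F_w$, and let $\pi$ be a common multiple of its temporal periods. Then $F(F^\pi-I)$ acts nilpotently on the configurations factoring through any given finite quotient $Q$. The same is true after reduction modulo $p$. By Proposition~\ref{prop.nil}, $F^{(p)}$ is a root of a power of $t(t^\pi-1)$. Since $\dim S/pS\le n$, Lemma~\ref{lem.degree} and \eqref{eq.iota} bound the degree of its minimal polynomial by $nr$.

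\emph{The implication $4\Longrightarrow1$.} Each $F_w^{(p)}$ with $|w|\le nr$ is algebraic over $\F_p$, hence torsion. By Theorem~\ref{thm.crit}, the ring $R$ generated by the $F_i$ has finite image under each map $F\mapsto F^{(p)}$. Let $m_0$ be the product of the primes dividing $|S|$. An element of the common kernel of these maps sends $S^G$ into $(m_0S)^G$. So this kernel is nilpotent, and $R$ is finite by Lemma~\ref{lem.nilp-ideal}.

Finally, condition 4 requires only finitely many computations in the rings $\F_p[G]$.
\end{proof}

Condition 3 puts no bound on the time that a periodic configuration takes to enter its cycle. On other residually finite groups, both this characterization and the decidability can fail.

\begin{theorem}
Let $p\ne\ell$ be primes and $G=(\Z/\ell)\wr\Z^2$. There is a sensitive linear CA on $\F_p^G$ that sends every spatially periodic configuration to $0$ in finitely many steps. Moreover, equicontinuity and sensitivity are undecidable for linear CA on $\F_p^G$.
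\end{theorem}

\begin{proof}
The element $a$ of Theorem~\ref{thm.counter} is not torsion, while every $a_Q$ is nilpotent. Both statements therefore follow from Theorem~\ref{thm.counter} and Proposition~\ref{prop.dich}.
\end{proof}

\end{document}
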